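\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\ul}{\underline{\lambda}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Lattices, long exact sequences and Horn type inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Chindris's theorem on the types of $m$ finite
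abelian $p$-groups in a long exact sequence, and on the related problems
for Hermitian matrices and generalized Littlewood-Richardson
coefficients. The exact sequence is read off from a fixed point of an
explicit monotone operator on tuples of $p$-adic lattices. No quiver
theory, geometric invariant theory or saturation theorem is used. In
particular Horn's conjecture, which is the case $m=3$, is proved rather
than assumed.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

\subsection{Motivation}
One system of linear inequalities governs the eigenvalues of a sum of two
Hermitian matrices, the non-vanishing of Littlewood-Richardson
coefficients, and the types of three finite abelian $p$-groups in a short
exact sequence. The system was proposed by Horn \cite{H}, and the result
combines theorems of Klein \cite{Kle}, Klyachko \cite{Kl}, and Knutson and
Tao \cite{KT}; see the survey \cite{F1}.

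Chindris \cite{C} extended all of this to long exact sequences. His proof
expresses the problem through semi-invariants of a quiver with $m$ flags.
It then applies Schofield's theory of general representations \cite{S},
the saturation theorem and the $\sigma$-stable decomposition of Derksen
and Weyman \cite{DW1,DW2}, King's criterion \cite{K}, and Klein's theorem.
The saturation step has shorter proofs, due to Crawley-Boevey and Geiss
\cite{CBG} and to Baldoni, Vergne and Walter \cite{BVW2}, which still rest
on Schofield's theory. Horn type inequalities for arbitrary quivers are
obtained in \cite{BVW1}, using Derksen-Weyman saturation and results of
Ressayre. For $m=3$ there is also a recent elementary passage between
Hermitian matrices and honeycombs \cite{MPW}.

Our aim is a proof of Chindris's theorem that needs none of these results.
The main point is that the exact sequence can be constructed directly from
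the inequalities. Once that is done, the other implications are all the
easy ones.

\subsection{The generalized problems}
Fix integers $m\geq3$, $n\geq1$ and a prime $p$. Throughout,
$\lambda=(\lambda(1),\dots,\lambda(m))$ is a tuple of weakly decreasing
sequences of $n$ real numbers. The following objects were introduced in
\cite{C}; our conventions are collected at the end of this section.

\begin{definition}
The cone $\mathcal K(n,m)$ is the set of those $\lambda$ for which there
are Hermitian $n\times n$ matrices $H(i)$, with spectra $\lambda(i)$, whose
alternating sums
$$B(i)=\sum_{j=1}^i(-1)^{i+j}H(j)$$
are positive semi-definite for $2\leq i\leq m-2$ and satisfy $B(m)=0$.
\end{definition}

\begin{definition}
For integral $\lambda$, the \emph{generalized Littlewood-Richardson
coefficient} is
\begin{equation}\label{deff}
f(\lambda)=\sum\ \prod_{i=2}^{m-1}c^{\lambda(i)}_{\mu(i-1),\mu(i)}.
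\end{equation}
Here $\mu(1)=\lambda(1)$ and $\mu(m-1)=\lambda(m)$ are fixed, while
$\mu(2),\dots,\mu(m-2)$ run over the partitions with at most $n$ parts.
\end{definition}

Let $I=(I_1,\dots,I_m)$ be a tuple of subsets of $\{1,\dots,n\}$, and write
$r_i=|I_i|$ and $q_i=n-r_i$. We call $I$ \emph{admissible} if $r_1=r_2$,
$r_{m-1}=r_m$, and some $r_i$ is less than $n$. For such $I$ put
$$
\ul(I_i)=
\begin{cases}
\lambda'(I_i)-((r_i-r_{i-1}-r_{i+1})^{q_i}) & \text{if $i$ is odd, $3\leq i\leq m-2$,}\\
\lambda'(I_i)-((r_i-r_{i-1}-|I_m\setminus\{n\}|)^{q_i}) & \text{if $i=m-1$ is odd,}\\
\lambda'(I_m\setminus\{n\}) & \text{if $i=m$ is even,}\\
\lambda'(I_i) & \text{otherwise.}
\end{cases}
$$
We set $f(I)=f(\ul(I_1),\dots,\ul(I_m))$ if all the $\ul(I_i)$ are
partitions, and $f(I)=0$ if they are not. Finally, let
$$h_I(\lambda)=\sum_{i=1}^m(-1)^i\sum_{j\in I_i}\lambda_j(i).$$

\subsection{Statement of the results}
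The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.6]{C}}]\label{main}
Consider these conditions on $\lambda$:
\begin{enumerate}
\item $\lambda\in\mathcal K(n,m)$;
\item $\sum_i(-1)^i|\lambda(i)|=0$, and $h_I(\lambda)\leq0$ for each
admissible $I$ with $f(I)\neq0$;
\item $f(\lambda)\neq0$;
\item there is an exact sequence $0\to M_1\to\cdots\to M_m\to0$ of finite
abelian $p$-groups in which $M_i$ has type $\lambda(i)$.
\end{enumerate}
Conditions $(1)$ and $(2)$ are always equivalent. For integral $\lambda$
they are equivalent to $(3)$, and when all the $\lambda(i)$ are partitions
they are also equivalent to $(4)$.
\end{theorem}

The same argument gives the shorter list of inequalities and the
saturation property found in \cite{C}.

\begin{proposition}\label{short}
Condition $(2)$ is equivalent to
\begin{enumerate}
\item[$(2')$] $\sum_i(-1)^i|\lambda(i)|=0$, and $h_I(\lambda)\leq0$ for
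each admissible $I$ with $f(I)=1$.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{sat}
For integral $\lambda$ and any integer $r\geq1$, we have $f(r\lambda)\neq0$
exactly when $f(\lambda)\neq0$.
\end{corollary}

We prove the single cycle
$$(1)\Rightarrow(2)\Rightarrow(2')\Rightarrow(4)\Rightarrow(3)\Rightarrow(1).$$
The essential step is $(2')\Rightarrow(4)$. Replacing two lattices by their
intersection and their sum removes a finite group from one and adds an
isomorphic group to the other. Doing this along a row of $m$ lattices
always produces an exact sequence. If we then stretch each lattice along a
flag, we obtain an operator $\Phi$ at whose fixed points the sequence has
the prescribed types. The iteration $L\mapsto L+\Phi L$ either stops at a
fixed point or grows along a tuple of subspaces that violates one of the
inequalities.

Several ideas here come from earlier work. The stretching operator, and
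the principle that semi-stability yields a fixed lattice, come from
Laffaille's theorem on strongly divisible lattices \cite{Laf}. Extracting a
destabilizing subobject from an infinite chain of lattices also goes back
to Langton \cite{Lan}. The closest precedent for our route is the work of
Kapovich, Leeb and Millson \cite{KLM1,KLM2}. They obtain closed polygons in
Euclidean buildings as fixed points attached to semi-stable
configurations, and deduce the saturation theorem for $\GL_n$. A
variational non-archimedean theory for quivers is developed in \cite{BB}.
What we add is the sum-and-intersection operator, which handles long exact
sequences, together with a fixed point argument that uses only finite
groups. Section \ref{horn} adapts known methods: the use of general flags
and traces \cite{Kl,F1}, Belkale's uniqueness argument \cite{Bel}, and the
count of subrepresentations by a Chern class \cite{CB,DSW}.

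Section \ref{prelim} lists the textbook facts that we use and proves two
classical lemmas. In Section \ref{horn} we interpret the inequalities in
terms of subspaces. The exact sequences are constructed in Section
\ref{lattices}, the cycle is closed in Section \ref{proofs}, and Section
\ref{final} compares the argument with the original one.

\smallskip
\textbf{Notation.} Partitions are padded with zeros when convenient, and
$\alpha'$ is the conjugate of a partition $\alpha$. The group
$\bigoplus_j\ZZ/p^{\alpha_j}$ has \emph{type} $\alpha$, and
$\ell(M)=\log_p|M|$. For a sequence $\alpha$ of length $q$ we put
$|\alpha|=\sum\alpha_j$ and $\alpha^*=(-\alpha_q,\dots,-\alpha_1)$, and
$(k^q)$ is the constant sequence. For weakly decreasing integer sequences
of length $q$, the number $c^\gamma_{\alpha,\beta}$ is the multiplicity of
the irreducible $\GL_q(\CC)$-module of highest weight $\gamma$ in the
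tensor product of those of highest weights $\alpha$ and $\beta$. For
$J=\{z_1<\dots<z_r\}\subseteq\{1,\dots,n\}$ we put
$\lambda(J)=(z_r-r,\dots,z_1-1)$ and $J^*=\{n+1-z\mid z\in J\}$, and
$\lambda'(J)$ is the conjugate of $\lambda(J)$. Flags are complete, with
$\dim F_j=j$.

\section{Preliminaries}\label{prelim}

\subsection{Generalities}
Dualizing and twisting by the determinant give
\begin{equation}\label{sym}
c^\gamma_{\alpha,\beta}=c^\gamma_{\beta,\alpha}
=c^{\gamma^*}_{\alpha^*,\beta^*}=c^{\gamma+(k^q)}_{\alpha+(k^q),\beta}.
\end{equation}
If $\alpha,\beta$ are partitions and $c^\gamma_{\alpha,\beta}\neq0$, then
$\gamma$ is a partition containing both. For partitions,
$c^\gamma_{\alpha,\beta}$ does not depend on $q$ and equals
$c^{\gamma'}_{\alpha',\beta'}$. It counts the semistandard tableaux of
shape $\gamma/\beta$ and content $\alpha$ in which, for all $i\geq1$ and
$j\geq0$, the entry $i+1$ occurs in the first $j+1$ rows at most as often
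as $i$ occurs in the first $j$ rows. We also need the dual Cauchy identity
for Schur polynomials,
\begin{equation}\label{cauchy}
\prod_{k\leq r,\ l\leq q}(x_k+y_l)=\sum_{\mu\subseteq(r^q)}
s_{\mu'}(x)\,s_{\mu^*+(r^q)}(y),
\end{equation}
in which $\mu$ is regarded as a sequence of length $q$. For these facts see
\cite[Chapter I]{M}.

Let $S$ and $Q$ be the tautological subbundle and quotient bundle on the
Grassmannian $\Gr(r,n)$ of $r$-planes in $\CC^n$. We write $s_\mu(Q)$ for
the Schur polynomial in the Chern roots of $Q$. A flag $F$ and a set
$J=\{z_1<\dots<z_r\}$ define the Schubert variety
$$\Omega_J(F)=\{U\mid\dim(U\cap F_{z_k})\geq k\text{ for all }k\}.$$
For every partition $\mu$ we have \cite[Chapter 14]{F2}
\begin{equation}\label{schubert}
s_{\mu'}(S^\vee)=s_\mu(Q),\qquad
\int_{\Omega_J(F)}s_\mu(Q)=\delta_{\mu,\lambda'(J)}.
\end{equation}

Lastly we use Kleiman's transversality theorem \cite{Klm}. Suppose that a
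connected algebraic group $G$ acts transitively on a complex projective
variety, and that $Y,Z$ are closed subvarieties of pure dimension. Then for
all $g$ in a dense Zariski open subset of $G$, the intersection $gY\cap Z$
is empty, or has the expected dimension and is generically transverse. In
particular, if it is a single point, the intersection number of $Y$ and $Z$
is $1$.

\subsection{Two classical lemmas}
The first lemma is Green's observation \cite[II.3]{M}, which is the easy
half of Klein's theorem. The second is the easy half of the link between
tensor products and Hermitian matrices \cite{He}, proved by the minimal
vector argument of Kempf and Ness \cite{KN}.

\begin{lemma}\label{green}
Let $N\subseteq M$ be finite abelian $p$-groups. If $N$, $M/N$ and $M$ have
types $\alpha$, $\beta$ and $\gamma$, then $c^\gamma_{\alpha,\beta}\neq0$.
\end{lemma}

\begin{proof}
Put $A_{i,j}=p^iN+p^jM$, and let $\gamma^i$ be the conjugate of the type of
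$M/p^iN$. Thus $\gamma^i_j=\ell(A_{i,j-1}/A_{i,j})$. Inclusion and
multiplication by $p$ induce surjections
$$A_{i,j-1}/A_{i,j}\to A_{i-1,j-1}/A_{i-1,j}\to A_{i,j}/A_{i,j+1},$$
so $\gamma^i_j\geq\gamma^{i-1}_j\geq\gamma^i_{j+1}$. Writing $i$ in the
boxes of $\gamma^i/\gamma^{i-1}$ therefore gives a semistandard tableau of
shape $\gamma'/\beta'$. The entry $i$ occurs $\ell(A_{i-1,j}/A_{i,j})$
times in its first $j$ rows, and this is $\alpha'_i$ for large $j$.
Multiplication by $p$ maps $A_{i-1,j}/A_{i,j}$ onto
$A_{i,j+1}/A_{i+1,j+1}$. Hence the tableau is counted by
$c^{\gamma'}_{\alpha',\beta'}$.
\end{proof}

\begin{lemma}\label{herm}
Let $\alpha,\beta,\gamma$ be weakly decreasing sequences of $n$ integers
with $c^\gamma_{\alpha,\beta}\neq0$. Then there are Hermitian matrices $A$
and $B$ such that $A$, $B$, $A+B$ have spectra $\alpha$, $\beta$, $\gamma$.
\end{lemma}

\begin{proof}
Give the irreducible $\GL_n$-modules of highest weights
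$(\alpha^1,\alpha^2,\alpha^3)=(\alpha,\beta,\gamma^*)$ inner products
invariant under $\mathrm U(n)$, and let $w_1,w_2,w_3$ be unit highest
weight vectors. By hypothesis there is a non-zero invariant trilinear form
$T$ on these modules. Choose $x_t=k_tw_t$, with $k_t\in\mathrm U(n)$, so as
to maximize $|T(x_1,x_2,x_3)|$. The maximum $c$ is positive because each
orbit spans its module.

Every invertible matrix is a unitary matrix times an upper triangular one.
So for $g\in\GL_n$ the vector $gx_t$ is a scalar multiple of an element of
$\mathrm U(n)w_t$, and
$$c=|T(gx_1,gx_2,gx_3)|\leq c\,\|gx_1\|\,\|gx_2\|\,\|gx_3\|.$$
Take $g=e^{sX}$ with $X$ Hermitian. The right side is minimal at $s=0$, and
differentiating gives $\sum_t\langle Xx_t,x_t\rangle=0$. Distinct weight
spaces are orthogonal, so $\langle Xx_t,x_t\rangle=\tr(XA_t)$ with
$A_t=k_t\diag(\alpha^t)k_t^{-1}$. As $X$ is arbitrary, $A_1+A_2+A_3=0$.
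Take $A=A_1$ and $B=A_2$.
\end{proof}

\section{The Horn type inequalities}\label{horn}

\subsection{Zigzags and their degrees}
Let $V$ be an $n$-dimensional vector space with a flag $F$, and let
$a=(a_1\geq\dots\geq a_n)$. The \emph{position} of a subspace $U$ is the
set $J$ of those $j$ with $U\cap F_j\not\subseteq F_{j-1}$. With the
convention $a_{n+1}=0$, its \emph{degree} is
\begin{equation}\label{deg}
\deg_{F,a}U=\sum_{j\in J}a_j=\sum_{j=1}^n(a_j-a_{j+1})\dim(U\cap F_j).
\end{equation}
In the last sum the coefficients with $j<n$ are non-negative, and the term
$j=n$ is $a_n\dim U$. It follows that
\begin{gather}
\deg_{F,a}W\geq\sum_{j\in J}a_j\quad\text{for all }W\in\Omega_J(F),\label{closed}\\
\deg_{F,a}(U+W)+\deg_{F,a}(U\cap W)\geq\deg_{F,a}U+\deg_{F,a}W.\label{super}
\end{gather}

To absorb the signs in $h_I$, we set
$$(a(i),J_i)=\begin{cases}(\lambda(i),I_i)&\text{if $i$ is even,}\\
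(\lambda(i)^*,I_i^*)&\text{if $i$ is odd,}\end{cases}$$
so that $h_I(\lambda)=\sum_i\sum_{j\in J_i}a_j(i)$.

\begin{definition}
A \emph{zigzag} in $V$ is a tuple $U=(U_1,\dots,U_m)$ of subspaces with
$$U_1\supseteq U_2\subseteq U_3\supseteq U_4\subseteq\cdots.$$
It is \emph{tight} if $U_1=U_2$ and $U_{m-1}=U_m$. Given flags
$F(1),\dots,F(m)$, its \emph{degree} is
$\deg U=\sum_i\deg_{F(i),a(i)}U_i$.
\end{definition}

Componentwise sums and intersections of tight zigzags are tight zigzags.
For $V=\CC^n$ we write $\Omega_I=\prod_i\Omega_{J_i}(F(i))$. If $I$ is
admissible, every zigzag in $\Omega_I$ is tight.

\begin{lemma}\label{count}
Let $I$ be admissible, and let $Z\subseteq\prod_i\Gr(r_i,n)$ be the variety
of zigzags. The intersection number of $Z$ and $\Omega_I$ is $f(I)$.
\end{lemma}

\begin{proof}
Let $S_i,Q_i$ be the tautological bundles of the $i$th factor. Put
$E=\bigoplus\Hom(S_e,Q_o)$, where $\{e,o\}$ runs over the pairs
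$\{i,i+1\}$, with $e$ even and $o$ odd. Then $Z$ is the zero set of the
section of $E$ induced by the identity of $\CC^n$. At $U\in Z$, the
differential of this section sends
$(\xi_i)\in\bigoplus_i\Hom(U_i,\CC^n/U_i)$ to the family of maps
$$(\xi_e\bmod U_o)-\xi_o|_{U_e}\in\Hom(U_e,\CC^n/U_o).$$
Each of these expressions is surjective in either variable alone. Choosing
$\xi_1,\xi_2,\dots$ in turn, we see that the differential is onto. So $Z$
is smooth of pure dimension (or empty) and its class is
$c_{\mathrm{top}}(E)$.

By \eqref{cauchy} and \eqref{schubert}, the pair $\{e,o\}=\{i,i+1\}$
contributes to $c_{\mathrm{top}}(E)$ the factor
$$\sum_{\mu(i)\subseteq(r_e^{q_o})}s_{\mu(i)}(Q_e)\,
s_{\mu(i)^*+(r_e^{q_o})}(Q_o).$$
Put $\mu(0)=\mu(m)=\emptyset$ and $r_0=r_{m+1}=0$. Expand the product and
integrate over each $\Omega_{J_i}(F(i))$ using \eqref{schubert}. An even
index $i$ yields $c^{\lambda'(I_i)}_{\mu(i-1),\mu(i)}$. For odd $i$ we have
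$\lambda'(I_i^*)=\lambda'(I_i)^*+(r_i^{q_i})$, and we obtain
$$c^{\lambda'(I_i)^*+(r_i^{q_i})}_{\mu(i-1)^*+(r_{i-1}^{q_i}),\ \mu(i)^*+(r_{i+1}^{q_i})}.$$
Applying \eqref{sym} for $\GL_{q_i}$, we find that the intersection number
is
$$\sum_{\mu(1),\dots,\mu(m-1)}\ \prod_{i=1}^mc^{\nu(i)}_{\mu(i-1),\mu(i)},$$
where $\nu(i)=\lambda'(I_i)$ for even $i$ and
$\nu(i)=\lambda'(I_i)-((r_i-r_{i-1}-r_{i+1})^{q_i})$ for odd $i$. The first
and last factors force $\mu(1)=\nu(1)$ and $\mu(m-1)=\nu(m)$.

Since $I$ is admissible, $\nu(i)=\ul(I_i)$ for all $i$, with one exception.
If $m$ is even and $n\in I_m$, then $\nu(m-1)$ and $\nu(m)$ exceed
$\ul(I_{m-1})$ and $\ul(I_m)$ by $(1^{q_m})$. By \eqref{sym} this does not
affect the factor with $i=m-1$. The sum is thus the expression \eqref{deff}
for the $\ul(I_i)$, restricted to $\mu(i)\subseteq(r_e^{q_o})$. It vanishes
unless all the $\ul(I_i)$ are partitions. If they are, the restriction is
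automatic in every non-zero term, because $\ul(I_e)$ has parts at most
$r_e$ and $\ul(I_o)$ has at most $q_o$ parts.
\end{proof}

\subsection{Necessity of the inequalities}

\begin{proposition}\label{necessary}
Condition $(1)$ implies condition $(2)$.
\end{proposition}

\begin{proof}
The equality follows from $\tr B(m)=0$. Let $P_W$ denote the orthogonal
projection onto $W$. The spectral theorem gives flags $F(i)$ with
$$(-1)^iH(i)=\sum_j(a_j(i)-a_{j+1}(i))P_{F_j(i)}.$$
If $f(I)\neq0$, then by Lemma \ref{count} there is a zigzag
$U\in\Omega_I$. We have $\tr(P_WP_{U_i})\geq\dim(W\cap U_i)$, with equality
for $W=\CC^n$. Also $H(i)=B(i-1)+B(i)$, with $B(0)=B(m)=0$. Hence
\eqref{closed} and \eqref{deg} give
\begin{align*}
h_I(\lambda)\leq\deg U&\leq\sum_{i=1}^m(-1)^i\tr\big(H(i)P_{U_i}\big)\\
&=\sum_{i=1}^{m-1}(-1)^i\tr\big(B(i)(P_{U_i}-P_{U_{i+1}})\big).
\end{align*}
The terms $i=1$ and $i=m-1$ vanish because $U$ is tight. In the others,
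$B(i)$ is positive semi-definite and $(-1)^i(P_{U_i}-P_{U_{i+1}})$ is
negative semi-definite. So $h_I(\lambda)\leq0$.
\end{proof}

\subsection{Semi-stability of general flags}

\begin{proposition}\label{semistable}
Suppose that $\lambda$ satisfies $(2')$ and that $\lambda(1)$ and
$\lambda(m)$ have non-negative entries. Then there are flags
$F(1),\dots,F(m)$ in $\QQ_p^n$ for which every zigzag has degree at most
$0$.
\end{proposition}

\begin{proof}
Apply Kleiman's theorem to the action of $\GL_n^m$ on $\prod_i\Gr(r_i,n)$,
for each of the finitely many admissible $I$. Rational points are Zariski
dense in $\GL_n^m$. So by Lemma \ref{count} there are flags defined over
$\QQ$ with the following property: whenever $\Omega_I$ contains exactly one
complex zigzag, $f(I)=1$. A zigzag in $\QQ_p^n$ is defined over a finitely
generated field, which embeds in $\CC$, and extension of scalars preserves
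degrees. It therefore suffices to treat zigzags in $\CC^n$.

Enlarging a subspace enlarges its position. The entries of $a(1)$ are
non-positive and those of $(-1)^ma(m)$ are non-negative. So replacing $U_1$
by $U_2$ and $U_m$ by $U_{m-1}$ does not lower the degree, and we need only
consider tight zigzags.

Among the tight zigzags of largest degree, choose $U$ with
$\sum_i\dim U_i$ maximal. Define $I$ by taking $J_i$ to be the position of
$U_i$, so that $U\in\Omega_I$ and $\deg U=h_I(\lambda)$. If every $U_i$ is
$\CC^n$, the degree is $\sum_i(-1)^i|\lambda(i)|=0$. Otherwise $I$ is
admissible. Let $W$ be any zigzag in $\Omega_I$. Then $\deg W\geq\deg U$ by
\eqref{closed}, so \eqref{super} and the maximality of $\deg U$ give
$$\deg(U+W)\geq\deg U+\deg W-\deg(U\cap W)\geq\deg U.$$
By the choice of $U$ we get $U+W=U$, and so $W=U$. Thus $f(I)=1$, and
$\deg U=h_I(\lambda)\leq0$ by $(2')$.
\end{proof}

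\section{Long exact sequences from lattices}\label{lattices}

In this section $V=\QQ_p^n$. A \emph{module} is a $\ZZ_p$-submodule of $V$
that spans $V$, and a \emph{lattice} is a finitely generated module. Let
$D(L)=\bigcap_kp^kL$ be the largest subspace contained in a module $L$.

The quotient $L/D(L)$ is a lattice in $V/D(L)$. To see this we may assume
$D(L)=0$, and must show that $L$ is bounded. If it is not, compactness of
the unit sphere gives $x_k\in L$ and $t_k\to\infty$ with
$p^{t_k}x_k\to x\neq0$. Now $L$ is an open subgroup, hence closed. So it
contains $p^{-t}x$ for every $t$, contradicting $D(L)=0$.

Consequently, two modules satisfy $D(L)=D(\tilde L)$ exactly when
$L\cap\tilde L$ has finite index in both. In that case we put
$$[L:\tilde L]=\ell\big(L/(L\cap\tilde L)\big)-\ell\big(\tilde L/(L\cap\tilde L)\big).$$
This index is additive: $[L:\tilde L]+[\tilde L:\hat L]=[L:\hat L]$. For
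tuples of modules, inclusions, sums and $D$ are taken componentwise,
quotients are direct sums, and indices are summed over the components.

\subsection{Stretching along a flag}
For a flag $F$ and integers $a_1\geq\dots\geq a_n$, define
$$\phi_{F,a}(L)=\sum_{j=1}^np^{-a_j}(L\cap F_j).$$

\begin{lemma}\label{stretch}
Let $L$ be a module, $U=D(L)$ and $\phi=\phi_{F,a}$. Then $D(\phi L)=U$ and
$$[\phi L:L]=|a|-\deg_{F,a}U.$$
If $L$ is a lattice, it has a basis $(e_j)$ such that $(p^{-a_j}e_j)$ is a
basis of $\phi L$.
\end{lemma}

\begin{proof}
Let $J$ be the position of $U$. For $j\in J$, choose $e_j\in U\cap F_j$
outside $F_{j-1}$ and put $R_j=\QQ_p$. For $j\notin J$, the image of
$L\cap F_j$ in $F_j/F_{j-1}$ is a non-zero quotient of
$(L\cap F_j)/(U\cap F_j)\subseteq L/U$. It is therefore finitely generated,
hence free of rank one. Lift a generator to $e_j\in L\cap F_j$ and put
$R_j=\ZZ_p$. By induction on $k$ we have
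$L\cap F_k=\bigoplus_{j\leq k}R_je_j$. Since $a$ is weakly decreasing,
$$L=\bigoplus_jR_je_j,\qquad\phi L=\bigoplus_jp^{-a_j}R_je_j.$$
Thus $[\phi L:L]=\sum_{j\notin J}a_j$, and all the assertions follow.
\end{proof}

\subsection{Sums and intersections}
To \emph{sort} two neighbouring entries of a tuple of modules is to put
their intersection in the even place and their sum in the odd place. Given
$L=(L_1,\dots,L_m)$, sort the pairs $(2,3),(4,5),\dots$ of $L$ to obtain
$L'$. Then sort the pairs $(1,2),(3,4),\dots$ of $L'$ to obtain $L''$.
Unpaired entries are left alone. We have
$L_i''\subseteq L_i'\subseteq L_i$ for even $i$, and the reverse inclusions
for odd $i$. Put
$$M_i=\begin{cases}L_i/L_i''&\text{if $i$ is even,}\\
L_i''/L_i&\text{if $i$ is odd.}\end{cases}$$

\begin{lemma}\label{exact}
For every $L$ there is an exact sequence $0\to M_1\to\cdots\to M_m\to0$.
\end{lemma}

\begin{proof}
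Let $N_i$ be the image of $L_i'$ in $M_i$. Then $N_1=0$ and $N_m=M_m$. For
$i<m$ we have
\begin{align*}
M_i/N_i&=L_i/(L_i\cap L_{i+1})\cong(L_i+L_{i+1})/L_{i+1}=N_{i+1}&&\text{($i$ even),}\\
M_i/N_i&=(L_i'+L_{i+1}')/L_i'\cong L_{i+1}'/(L_i'\cap L_{i+1}')=N_{i+1}&&\text{($i$ odd).}
\end{align*}
The composites $M_i\to M_i/N_i\cong N_{i+1}\subseteq M_{i+1}$ form the
required sequence.
\end{proof}

\begin{example}
For $m=3$ the sequence is
$$0\to\frac{L_1+(L_2\cap L_3)}{L_1}\to\frac{L_2}{L_1\cap L_2\cap L_3}
\to\frac{L_2+L_3}{L_3}\to0.$$
\end{example}

\subsection{The fixed point}
Let $\lambda$ be integral with $\sum_i(-1)^i|\lambda(i)|=0$, that is,
$\sum_i|a(i)|=0$. Fix flags $F(1),\dots,F(m)$ in $V$, and define an
operator on tuples of modules by
$$(\Phi L)_i=\phi_{F(i),a(i)}(L_i'').$$
It is built from finite sums, finite intersections and scalings. So it
preserves inclusions and commutes with unions of increasing sequences. It
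also takes tuples of lattices to tuples of lattices.

\begin{lemma}\label{index}
If $D(\Phi L)=D(L)=U$, then $U$ is a zigzag and $[L:\Phi L]=\deg U$.
\end{lemma}

\begin{proof}
Lemma \ref{stretch} gives $D(L'')=U$ and $[\Phi L:L'']=-\deg U$. As $L_i'$
lies between $L_i$ and $L_i''$, we also have $D(L')=U$. For even $i$ we
have $L_i''\subseteq L_{i-1}''$ and, when $i<m$, $L_i'\subseteq L_{i+1}'$.
Applying $D$ shows that $U$ is a zigzag. The groups $M_i$ are finite, so
Lemma \ref{exact} gives $[L:L'']=\sum_i(-1)^i\ell(M_i)=0$. Hence
$[L:\Phi L]=[L:L'']-[\Phi L:L'']=\deg U$.
\end{proof}

\begin{proposition}\label{fixed}
Suppose that every zigzag in $V$ has degree at most $0$. Then $\Phi$ fixes
a tuple of lattices. Consequently all the $\lambda(i)$ are partitions and
condition $(4)$ holds.
\end{proposition}

\begin{proof}
Start from any tuple of lattices $L^0$ and put
$$L^{k+1}=L^k+\Phi L^k,\qquad C_k=L^{k+1}/\Phi L^k.$$
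The groups $C_k$ are finite. The inclusions induce maps $C_k\to C_{k+1}$,
which are onto because $L^{k+2}=L^{k+1}+\Phi L^{k+1}$. So these maps are
isomorphisms from some $k$ on. Fix such a $k$, and let
$L^\infty=\bigcup_tL^t$. Then
$\Phi L^\infty=\bigcup_t\Phi L^t\subseteq L^\infty$, and
$$L^\infty/\Phi L^\infty=\varinjlim_tC_t\cong C_k.$$
This group is finite, so Lemma \ref{index} applies to $L^\infty$ and gives
$$\ell(C_k)=\deg D(L^\infty)\leq0.$$
Thus $C_k=0$, which means that $L^k\subseteq\Phi L^k$. But
$[L^k:\Phi L^k]=0$, by Lemma \ref{index} with $U=0$. Hence $L=L^k$ is fixed
by $\Phi$.

Now $L_i=\phi_{F(i),a(i)}(L_i'')$. By Lemma \ref{stretch}, $L_i''$ has a
basis $(e_j)$ such that $(p^{-a_j(i)}e_j)$ is a basis of $L_i$. Recall that
$L_i''\subseteq L_i$ and $a(i)=\lambda(i)$ for even $i$, while
$L_i\subseteq L_i''$ and $a(i)=\lambda(i)^*$ for odd $i$. In both cases
$\lambda(i)$ is a partition and $M_i$ has type $\lambda(i)$. Lemma
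\ref{exact} supplies the exact sequence.
\end{proof}

\section{Proof of Theorem \ref{main} and Proposition \ref{short}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main} and Proposition \ref{short}]
For every $\lambda$ we have $(1)\Rightarrow(2)\Rightarrow(2')$, by
Proposition \ref{necessary}. Assume first that $\lambda$ is integral and
that $\lambda(1)$ and $\lambda(m)$ are partitions. This includes the case
where all the $\lambda(i)$ are partitions.

$(2')\Rightarrow(4)$. Apply Proposition \ref{fixed} to the flags given by
Proposition \ref{semistable}.

$(4)\Rightarrow(3)$. Let $\mu(i)$ be the type of the image of
$M_i\to M_{i+1}$. It has at most $n$ parts, and $\mu(1)=\lambda(1)$,
$\mu(m-1)=\lambda(m)$. By Lemma \ref{green}, the corresponding term of
\eqref{deff} is non-zero.

$(3)\Rightarrow(1)$. Choose a non-zero term of \eqref{deff} and a Hermitian
matrix $H(1)=B(1)$ with spectrum $\mu(1)$. For $i=2,\dots,m-1$ in turn,
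Lemma \ref{herm} and a unitary conjugation provide a Hermitian matrix
$B(i)$ with spectrum $\mu(i)$ such that $H(i)=B(i-1)+B(i)$ has spectrum
$\lambda(i)$. Put $H(m)=B(m-1)$. The $B(i)$ with $2\leq i\leq m-2$ are
positive semi-definite because their spectra are partitions. So
$\lambda\in\mathcal K(n,m)$.

Next let $\lambda$ be any integral tuple. Adding $(k^n)$ to both
$\lambda(1)$ and $\lambda(2)$, or to both $\lambda(m-1)$ and $\lambda(m)$,
changes none of the conditions $(1)$, $(2)$, $(2')$, $(3)$. For $(1)$, add
$k$ times the identity to the two matrices. For $(2)$ and $(2')$, use
$r_1=r_2$ and $r_{m-1}=r_m$. For $(3)$, use \eqref{sym}. Taking $k$ large
reduces us to the case already treated.

It remains to prove $(2')\Rightarrow(1)$ for real $\lambda$. The tuples
satisfying $(2')$ form a rational polyhedral cone, in which the rational
points are dense. These points lie in $\mathcal K(n,m)$, by the integral
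case and scaling. Finally $\mathcal K(n,m)$ is closed, since Hermitian
matrices with bounded spectra range over a compact set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sat}]
Condition $(2)$ is unchanged when $\lambda$ is replaced by $r\lambda$.
\end{proof}

\section{Final Remarks}\label{final}

The only results used without proof are the facts listed in Section 2.1,
together with basic linear algebra, highest weight theory and intersection
theory. There is no induction on $n$. The recursive form of condition $(2)$
comes entirely from Lemma \ref{count}.

Compared with \cite{C}, Proposition \ref{fixed} takes the place of the
semi-invariant computations, the Derksen-Weyman saturation theorem and the
hard half of Klein's theorem. Saturation needs no separate argument,
because the iteration never leaves the set of lattices. The choice of a
largest zigzag in Proposition \ref{semistable} takes the place of Schur
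roots, $\sigma$-stable decompositions and the description of facets. The
existence half of King's moment map criterion is not needed either, since
the Hermitian matrices come from Lemma \ref{herm}.

For $m=3$ the cycle proves Horn's conjecture in its Littlewood-Richardson
form, the Knutson-Tao saturation theorem and Klein's non-vanishing
criterion at the same time. We do not address the separate questions,
considered in \cite{C}, of the dimension of $\mathcal K(n,m)$ and of which
inequalities in $(2')$ are redundant.

\end{document}
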